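\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Measures of tiles and tilings of limit spaces\\ of self-similar groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\xmo}{X^{-\omega}}
\newcommand{\xo}{X^\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\limGs}{\mathcal{X}_G}
\newcommand{\tile}{\mathcal{T}}
\newcommand{\nucl}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,X^*)$ be a contracting self-similar action with limit $G$-space $\limGs$ and tile $\tile$.
I.~Bondarenko and R.~Kravchenko \cite{BK} proved that the measure $\mu(\tile)$ is an integer and
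that the translates of $\tile$ cover $\limGs$ with this multiplicity. They asked whether $\tile$
always tiles by a subgroup, at least when $G$ is nilpotent. We show that the covering always splits
into $\mu(\tile)$ tilings. For self-replicating actions of finitely generated torsion-free
nilpotent groups we prove that these tilings can be chosen periodic, that $\mu(\tile)$ is a product
of indices of self-similar subgroups, and that $\tile$ tiles by a product of cyclic subgroups. This
extends the lattice tiling theorem of Lagarias and Wang. A tiling by a subgroup exists for all
digit sets only if the nilpotent group is abelian, and for a crystallographic group there may be no
periodic tiling at all.
\end{abstract}

\section{Introduction}

Let $(G,X^*)$ be a contracting self-similar action. Its limit $G$-space $\limGs$, introduced by
V.~Nekrashevych \cite{Nek}, is covered by the translates $\tile\cdot g$, $g\in G$, of a compact
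tile. Bondarenko and Kravchenko \cite{BK} equipped $\limGs$ with an invariant measure $\mu$ and
proved that $\mu(\tile)$ is an integer, equal to the number of translates through almost every
point. The aim of this paper is to find the tilings and the subgroups which account for this
integer.

For $G=\Z^n$ the set $\tile$ is an integral self-affine tile with a standard digit set. Lagarias
and Wang \cite{LW} proved that such a tile always tiles $\mathbb{R}^n$ by a sublattice of $\Z^n$,
so that its measure is the index of this sublattice. Their proof uses Fourier analysis and a
theorem of Cerveau, Conze and Raugi \cite{CCR}. The result was extended to rational matrices with
irreducible characteristic polynomial in \cite{ST}, and periodic tilings for non-standard digit
sets are studied in \cite{AH}. Self-similar tiles in nilpotent Lie groups go back to Strichartz
\cite{Str} and Gelbrich \cite{Gel}. It is asked in \cite[Section~5]{BK} whether the tile of every
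self-replicating contracting action tiles $\limGs$ by a subgroup of $G$, or whether this holds at
least for torsion-free nilpotent groups.

In Section~\ref{sec_tilings} we show that for every contracting action the covering of $\limGs$ is
a disjoint union of $\mu(\tile)$ tilings (Theorem~\ref{th_split}). The argument is short and uses
ideas familiar from the road coloring problem \cite{Fri,CKK}.

The main result is Theorem~\ref{th_main}, proved in Sections~\ref{sec_nilp} and~\ref{sec_main}. It
applies to all self-replicating contracting actions of finitely generated torsion-free nilpotent
groups. The covering then splits into $\mu(\tile)$ \emph{periodic} tilings, and $\mu(\tile)$ is a
product of indices along a chain of self-similar subgroups. The tile has measure one if and only if
every self-similar subgroup is isolated. Moreover, $\tile$ tiles by a set
$\langle g_1\rangle\cdots\langle g_n\rangle$, which for abelian groups is the theorem of \cite{LW}.
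In place of Fourier analysis we use a module over the group algebra. Its treatment is influenced by
the work of Brookes and Groves \cite{BG} on modules over crossed products, by that of Tushev
\cite{Tus} on induced modules, and by the use of Dieudonn\'e determinants in \cite{FH}.

Section~\ref{sec_ex} shows that the theorem is sharp in two respects. First, the question of
\cite{BK} has a negative answer: every expanding endomorphism of a non-abelian nilpotent group has a
digit set whose tile does not tile by any subgroup (Theorem~\ref{th_subgroup}). Second, nilpotent
groups cannot be replaced by virtually abelian ones. We construct a self-replicating contracting
action of a crystallographic group which has no periodic tiling set (Theorem~\ref{th_cryst}). We do
not decide whether periodic tilings exist for actions of nilpotent groups that are not
self-replicating.

\section{Self-similar actions and tilings of limit spaces}\label{sec_tilings}

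\textbf{Self-similar actions.} We follow the notation of \cite{Nek,BK}. Restrictions are defined by
$g(vw)=g(v)g|_v(w)$ and satisfy
\begin{equation}\label{eq_cocycle}
(gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}
For $S\subset G$ put $S|_v=\{g|_v: g\in S\}$. All actions are contracting, and $\nucl$ denotes the
nucleus. For a subgroup $Y$ let $Y_v$ be the stabilizer of the word $v$ in $Y$, and let
$\phi_v:G_v\to G$ be the homomorphism $g\mapsto g|_v$. The action is \emph{self-replicating} if it
is transitive on $X$ and the maps $\phi_x$ are onto. A subgroup is \emph{self-similar} if it is
closed under restrictions. The action of such a subgroup is again contracting.

\textbf{The tile and its measure.} The spaces $\xo$ and $\xmo$ carry the uniform Bernoulli measure.
The space $\limGs$ is a quotient of $\xmo\times G$, the tile $\tile$ is the image of
$\xmo\times\{1\}$, and $\mu$ is the image of the product of the Bernoulli and counting measures.
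For $w=\ldots x_2x_1$ let $V(w)$ be the intersection of the decreasing sets
$\nucl|_{x_n\ldots x_1}$. We need the following results of \cite[Sections~2--4]{BK}. The point
represented by $w\cdot g$ lies in $\tile\cdot h$ if and only if $h\in V(w)g$. The measure
$\mu(\tile)$ is equal to
\[
k=\min_{u\in X^*}\#(\nucl|_u),
\]
and $\#V(w)=k$ for almost every $w$. The equality $k=1$ is equivalent to the open set condition.

\begin{defi}
A set $J\subset G$ is a \emph{tiling set} if almost every point of $\limGs$ lies in exactly one of
the tiles $\tile\cdot g$, $g\in J$. It is \emph{periodic} if $JH=J$ for some subgroup $H$ of finite
index.
\end{defi}

\textbf{Fibers.} A \emph{fiber} is a set $(\nucl|_u)g$, where $g\in G$ and $\#(\nucl|_u)=k$. A set
$V\subset G$ is \emph{rigid} if the map $g\mapsto g|_v$ is injective on $V$ for every $v$. For
$\xi\in\xo$ write $g\sim_\xi h$ if $g|_v=h|_v$ for some beginning $v$ of $\xi$. This is an
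equivalence relation. We call $\xi$ \emph{generic} if every word occurs in it infinitely often,
which holds almost everywhere.

\begin{lemma}\label{lem_fibers}
\begin{enumerate}
\item Fibers are rigid. Their restrictions and right translates are fibers.
\item For every fiber $V$ and word $v$ there is a word $v'$ such that $V|_{vv'}$ is a right
translate of $V$.
\item Let $\xi$ be generic. For every finite $S\subset G$ there is a beginning $v$ of $\xi$ such
that $S|_v$ lies in a fiber. The relation $\sim_\xi$ has exactly $k$ classes, and every fiber meets
each of them once. In particular, a rigid set has at most $k$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from the minimality of $k$ and (\ref{eq_cocycle}). Let $V=(\nucl|_u)g$ be a fiber,
and choose $v'$ with $g(vv')=g(v)u$. The set $\nucl|_{ug(v)u}$ lies in $\nucl|_u$ and has $k$
elements, so $V|_{vv'}=(\nucl|_u)\,g|_{vv'}$. This is item 2. Finally, $S|_v\subset\nucl$ for long
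$v$, so $S|_v\subset\nucl|_u$ for a long beginning $v$ of $\xi$ that ends with $u$. Hence there are
at most $k$ classes. The elements of a rigid set are pairwise inequivalent, and item 3 follows.
\end{proof}

\begin{theor}\label{th_split}
Let $(G,X^*)$ be a contracting action. A set $J\subset G$ is a tiling set if and only if it meets
every fiber exactly once. The group $G$ is a disjoint union of $\mu(\tile)$ tiling sets.
\end{theor}
\begin{proof}
For almost every $w$ the sets $V(w)g$ are fibers. Conversely, a fiber $(\nucl|_u)g$ is equal to
$V(w)g$ for all $w$ in the set $\xmo u$, which has positive measure. This proves the first
statement. By Lemma~\ref{lem_fibers} the classes of $\sim_\xi$ are tiling sets for generic $\xi$.
\end{proof}

If $J$ is a tiling set and $V$ is a fiber, then $G=\bigsqcup_{h\in V}h^{-1}J$. Therefore
\begin{equation}\label{eq_div}
[G:H]=\mu(\tile)\cdot\#(J/H)\qquad\mbox{whenever } JH=J \mbox{ and } [G:H]<\infty.
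\end{equation}

By analogy with \cite{CKK}, we call $g\in G$ \emph{stable} if $g\sim_\xi 1$ for almost every $\xi$.
The group $G$ preserves the measure on $\xo$, so by (\ref{eq_cocycle}) the stable elements form a
subgroup $K(G)$. This subgroup is self-similar.

\section{Self-similar subgroups of nilpotent groups}\label{sec_nilp}

Let $G$ be a finitely generated torsion-free nilpotent group, regarded as a lattice in its real
Malcev completion $L$. We use standard properties of such groups freely (see \cite{Seg}). For
$Y\leq G$ let $L_Y\leq L$ be the completion of $Y$, and let $h(Y)=\dim L_Y$ be its Hirsch length.
The \emph{isolator} $G\cap L_Y$ contains $Y$ with finite index, and $Y$ is \emph{isolated} if it is
equal to its isolator. The normalizer of an isolated subgroup is isolated. Every subgroup of
infinite index lies in the kernel of an epimorphism $G\to\Z$.

\textbf{Digit systems.} A \emph{digit system} $(G,A,D)$ consists of an expanding automorphism $A$
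of $L$ with $A(G)\leq G$ and a transversal $D=\{d_x: x\in X\}$ for $G/A(G)$. It defines a
self-replicating contracting action by the rule
\begin{equation}\label{eq_digit}
g\,d_x=d_{g(x)}A(g|_x).
\end{equation}
Every self-replicating contracting action of $G$ has this form, with $A=\phi_{x_0}^{-1}$ for a
letter $x_0$ (see \cite[Theorem~6.1.6]{Nek} and \cite[Section~5]{BK}). For $v=x_1\ldots x_n$ put
$d_v=d_{x_1}A(d_{x_2})\cdots A^{n-1}(d_{x_n})$ and $t_v=A^{-n}(d_v)$. All the elements $t_v$ lie in
one compact subset of $L$, and
\begin{equation}\label{eq_restr}
g|_v=t_{g(v)}^{-1}A^{-n}(g)\,t_v .
\end{equation}
Each $\phi_v:G_v\to G$ is an isomorphism, and it extends to the automorphism
$g\mapsto t_v^{-1}A^{-n}(g)t_v$ of $L$. Replacing $X$ by a power $X^p$ gives a digit system with
the same relations $\sim_\xi$.

For an isolated subgroup $Y$ put $Y^v=\phi_v(Y_v)=G\cap\phi_v(L_Y)$. We call $Y$ \emph{admissible}
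if it is isolated and normal, and $A^p(L_Y)=L_Y$ for some $p\geq1$.

\begin{lemma}\label{lem_normal}
If $Y$ is isolated and the set $\{Y^v: v\in X^*\}$ is finite, then $Y$ is admissible.
\end{lemma}
\begin{proof}
Since $\phi_v(L_Y)=A^{-n}(d_v^{-1}L_Yd_v)$, it suffices to prove that $Y$ is normal. The number of
conjugates $d_v^{-1}Yd_v$, $v\in X^n$, is bounded independently of $n$. If $Y$ is not normal, some
epimorphism $\lambda:G\to\Z$ vanishes on its normalizer. Then the sets
\[
\{\lambda(d_v): v\in X^n\}=\lambda(D)+\lambda A(D)+\ldots+\lambda A^{n-1}(D)
\]
have bounded size. Each summand with more than one element enlarges the sum, so $\lambda A^j$ is
constant on $D$ for all $j\geq j_0$. Put $G_0=\bigcap_{j\geq j_0}\ker\lambda A^j$. The group
$G/G_0$ is free abelian and nontrivial, and $A$ induces an expanding endomorphism of it. But
$G=D\,A(G)$ and $D$ lies in one coset of $G_0$, so this endomorphism is onto. This is a
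contradiction.
\end{proof}

\begin{lemma}\label{lem_isolator}
Let $K$ be a self-similar subgroup with isolator $W$. Then $W$ is normal and self-similar, and
$A(L_W)=L_W$. For $g\in W$ and $x\in X$ we have $g|_x\in K$ if and only if $g\in K$.
\end{lemma}
\begin{proof}
From $\phi_x(K_x)\leq K$ we get $W^x=W$ for all $x$. Hence $W$ is normal by Lemma~\ref{lem_normal},
and $A(L_W)=L_W$. Further,
\[
[W:K]\geq[W_x:K_x]=[W:\phi_x(K_x)]\geq[W:K].
\]
Thus $W=KW_x$ and $\phi_x(K_x)=K$. Write $g=\kappa g'$ with $\kappa\in K$ and $g'\in W_x$. The
element $g|_x=\kappa|_x\,\phi_x(g')$ lies in $W$, and it lies in $K$ exactly when $g'\in K_x$.
\end{proof}

\textbf{Quotients.} Keep the notation of Lemma~\ref{lem_isolator}, and let a bar denote the image
in $\bar G=G/W$. If $\bar d_x$ and $\bar d_y$ lie in one coset of $\bar A(\bar G)$, then $y=g(x)$
for some $g\in W$, and $\bar d_x=\bar d_y$ by (\ref{eq_digit}). So $(\bar G,\bar A,\bar D)$ is a
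digit system, and $\overline{g|_v}=\bar g|_{\bar v}$ for the induced surjection $v\mapsto\bar v$ of
words. Let $\bar k$ be the measure of its tile ($\bar k=1$ if $\bar G$ is trivial).

\begin{prop}\label{prop_quot}
We have $k\geq[W:K]\,\bar k$, and the image of every fiber $V$ of $G$ lies in a fiber of $\bar G$.
If $K\leq K(G)$, then $k=[W:K]\,\bar k$, the set $\bar V$ is a fiber, and $V$ contains exactly one
element of each coset $Kg\subset WV$.
\end{prop}
\begin{proof}
Suppose that two elements lie in the same coset of $W$ and in different right cosets of $K$. By
Lemma~\ref{lem_isolator} and (\ref{eq_cocycle}) so do their restrictions. Hence we get a rigid set
by choosing one element from each coset $Kg$ above a fiber of $\bar G$. This proves the inequality.

By Lemma~\ref{lem_fibers}, item 3, the image of some restriction $V|_v$ lies in a fiber of
$\bar G$. By items 1 and 2 the same holds for $V$. If $K\leq K(G)$, then $\kappa g\sim_\xi g$
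almost everywhere for all $\kappa\in K$, so $V$ has at most one element in each coset $Kg$. The
remaining statements follow by counting.
\end{proof}

\section{Measure of the tile for nilpotent groups}\label{sec_main}

Fix a digit system $(G,A,D)$ with $G\neq1$. To apply Proposition~\ref{prop_quot} inductively we
have to show that $K(G)\neq1$. This takes most of the section.

\textbf{The module of the action.} Extend the restrictions linearly to $\C[G]$, and define a
Hermitian form by letting $\langle g,h\rangle$ be the measure of $\{\xi: g\sim_\xi h\}$. Then
$\langle y,y\rangle=\int\sum_c|y(c)|^2d\xi$, where $c$ runs over the classes of $\sim_\xi$ and
$y(c)$ is the sum of the coefficients of $y$ on $c$. The form is invariant under right
multiplication by $G$, and
\begin{equation}\label{eq_form}
\langle y,y'\rangle=\frac1{|X|}\sum_{x\in X}\langle y|_x,y'|_x\rangle .
\end{equation}
Let $M$ be the quotient of $\C[G]$ by the null space of the form, and let $m$ be the image of $1$.
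Then $M$ is a right $\C[G]$-module, and $K(G)$ is the stabilizer of $m$. Restrictions are well
defined on $M$ and satisfy $(yg)|_v=y|_{g(v)}\,g|_v$. A vector is zero if all its restrictions at
words of some fixed length are zero. Every vector has finitely many restrictions, and those at long
words lie in the span of $m\nucl$. A subspace is called \emph{closed} if it is closed under
restrictions.

\begin{lemma}\label{lem_alive}
Every nonzero $y\in M$ has a restriction that is represented by a nonzero element of $\C[G]$
supported on a fiber. All restrictions of such a vector are nonzero.
\end{lemma}
\begin{proof}
Take a representative of $y$ and a generic $\xi$ for which some $y(c)$ is nonzero. Apply
Lemma~\ref{lem_fibers}, item 3, to its support. For an element supported on a fiber the numbers
$y(c)$ are its coefficients, so it is nonzero in $M$. Its restrictions have the same form.
\end{proof}

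\begin{lemma}\label{lem_split}
Let $W$ be a self-similar subgroup and let $M_1$ be a closed $\C[W]$-submodule of $m\C[W]$. Then
$m=m_1+m_2$, where $m_i|_x=m_i$ for all $x$, $M_1=m_1\C[W]$, and $m_2\C[W]$ is a closed submodule
orthogonal to $M_1$.
\end{lemma}
\begin{proof}
The space $F$ of vectors of $M_1$ fixed by all restrictions is finite-dimensional. Let $m_1$ be the
orthogonal projection of $m$ on $F$, and put $m_2=m-m_1$. Both vectors are fixed by the
restrictions, so they generate closed submodules. Put $Ty=|X|^{-1}\sum_x y|_x$. For $y\in M_1$ the
vectors $T^ny$ form a bounded sequence in a finite-dimensional subspace of $M_1$. Their Ces\`aro
averages have a limit point $y'\in M_1$, and $Ty'=y'$. By (\ref{eq_form}) we have
$\sum_x\|y'|_x-y'\|^2=0$, so $y'\in F$. By (\ref{eq_form}) again,
$\langle y,m_2\rangle=\langle T^ny,m_2\rangle=\langle y',m_2\rangle=0$. Thus $m_2\C[W]$ is
orthogonal to $M_1$. If $ma\in M_1$ with $a\in\C[W]$, then $m_2a=ma-m_1a\in M_1$, so $ma=m_1a$.
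\end{proof}

\textbf{Torsion.} For $Z\leq G$ the ring $\C[Z]$ is a Noetherian domain, so it has a division ring
of fractions $Q(Z)$ (see \cite{Pas}). The \emph{$Z$-rank} of a $\C[Z]$-module $U$ is the dimension
of $U\otimes_{\C[Z]} Q(Z)$. It is multiplied by the index when $Z$ is replaced by a subgroup of
finite index. A vector is \emph{$Z$-torsion} if it is killed by a nonzero element of $\C[Z]$. This
property does not change when $Z$ is replaced by a subgroup of finite index. The $Z$-torsion
vectors form a subspace invariant under the normalizer of $Z$. If $Z$ is isolated and $y\in M$ is
$Z$-torsion, then $y|_v$ is $Z^v$-torsion.

Fix a bi-invariant order on $G$. The leading term of an element of $\C[Z]$ is multiplicative, so it
extends to a homomorphism
\[
\ell:Q(Z)^*\to\C^*\times Z .
\]
It commutes with conjugation by the normalizer of $Z$. We write $q^g=g^{-1}qg$, and use the same
notation for matrices. Composing $\ell$ with the Dieudonn\'e determinant gives a homomorphism from
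$GL_d(Q(Z))$ to any abelian quotient of $\C^*\times Z$.

\begin{prop}\label{prop_rigid}
Let $W$ be admissible, and let $M'\neq0$ be a closed $\C[W]$-submodule of $M$ consisting of
$W$-torsion vectors. Then there is an admissible subgroup $Y$ with $1\neq Y\leq W$ such that some
nonzero vector of $M'$ has a finite $Y$-orbit.
\end{prop}
\begin{proof}
Among the admissible $Y\leq W$ for which $M'$ has a nonzero $Y$-torsion vector, choose one with
least $h(Y)$. Then $Y\neq1$. Passing to a power of $X$, we assume that $A(L_Y)=L_Y$. Let $N$ be the
isolator of $[Y,Y]$. Then $Y^v=Y$ and $N^v=N$ for all $v$, and by minimality $M'$ has no nonzero
$N$-torsion vectors. We will show that $N=1$ and that $M'$ contains a finite-dimensional
$\C[Y]$-submodule.

\emph{Step 1: growth.} Fix a Euclidean norm on $L_Y/L_N$, and let $|g|$ be the norm of the image of
$g\in Y$. For $y\in M'$ let $\gamma_y(R)$ be the $N$-rank of the span of $\{yg: g\in Y, |g|\leq R\}$.

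For $y\neq0$ there is an integer $s(y)\geq0$ such that $\gamma_y(R)/R^{s(y)}$ lies between two
positive constants for $R\geq1$. Indeed, let $g_1,\ldots,g_j$ generate $Y/N$ as a monoid. For
$\alpha\in\Z_{\geq0}^j$ put $g^\alpha=g_1^{\alpha_1}\cdots g_j^{\alpha_j}$, and order the exponents
by degree and then lexicographically. Call $\alpha$ redundant if $yg^\alpha$ lies in the
$Q(N)$-span of the vectors $yg^\beta$, $\beta<\alpha$. Since
$g^\alpha g^{\alpha'}\in g^{\alpha+\alpha'}N$, the redundant exponents are those of a monomial
ideal. So the number of non-redundant exponents of degree at most $R$ is eventually a polynomial in
$R$. The claim follows, since word length in $Y/N$ is comparable with the norm.

Let $s$ be the least value of $s(y)$ over the nonzero $Y$-torsion vectors of $M'$. The $Y$-torsion
vectors $y\in M'$ with $\gamma_y(R)=O(R^s)$ form a nonzero $\C[Y]$-submodule $M''$. It is closed,
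because the identity $(yg)|_v=y|_v\,\phi_v(g)$ for $g\in Y_v$ gives
$\gamma_{y|_v}(R)\leq[N:N_v]\,\gamma_y(C_vR)$ with some constant $C_v$.

\emph{Step 2: choice of a submodule.} Consider the isolated subgroups $Z$ with $N\leq Z\leq Y$. Let
$r$ be the least value of $h(Z)$ for which $M''$ has a nonzero $Z$-torsion vector. For nonzero
$y\in M''$ let $\mathcal{Z}(y)$ be the set of those $Z$ with $h(Z)=r$ for which $y$ is $Z$-torsion.
Let $E(y)$ be the isolator of the subgroup they generate. If $y|_v\neq0$, then
$E(y|_v)\geq E(y)^v$.

Choose $y$ with maximal $h(E(y))$. By Lemma~\ref{lem_alive} we may assume that all restrictions of
$y$ are nonzero. Then the groups $E(y)^v=E(y|_v)$ form a finite set, so $E(y)$ is admissible by
Lemma~\ref{lem_normal}. Since $y$ is $E(y)$-torsion, $E(y)=Y$.

The Noetherian module $y\C[Y]$ contains a nonzero cyclic submodule $P=y_1\C[Y]$ which is
\emph{uniform}, that is, any two of its nonzero submodules have nonzero intersection. All vectors
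of $P$ are $Z$-torsion for every $Z\in\mathcal{Z}(y)$, because these subgroups are normal in $Y$.

\emph{Step 3: twists by characters.} Let $\Sigma$ be the set of characters $\chi:Y/N\to\C^*$ for
which there are a nonzero submodule $P'\subset P$ and an injective linear map $f:P'\to P$ with
\[
f(ug)=\chi(g)f(u)g\qquad (u\in P',\ g\in Y).
\]
By uniformity $\Sigma$ is a group, and it does not change if $P$ is replaced by a nonzero
submodule. We claim that $\Sigma$ is finite.

Suppose it is infinite. Then $Y_0=\bigcap_{\chi\in\Sigma}\ker\chi$ has infinite index in $Y$, so an
epimorphism $\lambda:Y\to\Z$ vanishes on $Y_0$. Since $E(y)=Y$, some $Z\in\mathcal{Z}(y)$ has
$\lambda(Z)\neq0$. Write $Z=Z'\rtimes\langle t\rangle$ with $Z'=Z\cap\ker\lambda$, and put
$Q=Q(Z')$. By the choice of $r$ the module $P$ embeds in the $Q$-space $P_Q=P\otimes_{\C[Z']}Q$, on
which $Y$ acts semilinearly. For $u\in P$ the vectors $ut^i$, $i\in\Z$, span a finite-dimensional
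subspace, since $u$ is $Z$-torsion. Call a finite-dimensional subspace \emph{simple} if it is a
minimal nonzero $Z$-invariant subspace.

Let $S$ be a simple subspace with basis $e=(e_1,\ldots,e_d)$, and write $et=eB$ with
$B\in GL_d(Q)$. Let $(c,b)\in\C^*\times Z'/N$ be the image of $B$ under $\ell\circ\det$. A change
of basis replaces $B$ by $C^{-1}BC^t$, and $Y$ acts trivially on $Z'/N$. So $(c,b)$ depends only on
the isomorphism class of $S$. For $g\in Y$ write $gt=tgn$ with $n\in N$. The matrix of $t$ in the
basis $eg$ of $Sg$ is $B^gn$. Hence $Sg$ has the same invariants $d,c,b$.

The sum of the subspaces $Sg$ is semisimple, so each of its simple subspaces is isomorphic to some
$Sg$. Its intersection with $P$ is a nonzero submodule. For the purpose of this step we may
therefore assume that all simple subspaces of $P_Q$ have the invariants $d,c,b$.

Take $\chi\in\Sigma$ and a corresponding map $f$. It extends to an injective map $P'_Q\to P_Q$,
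which is semilinear with respect to the automorphism $\tilde\chi$ of $Q$ given by
$z\mapsto\chi(z)z$, $z\in Z'$. If $t$ has matrix $B$ on a simple subspace of $P'_Q$, then it has
matrix $\chi(t)^{-1}\tilde\chi(B)$ on the image of this subspace. Comparing the invariants, we get
$c=\chi(t)^{-d}\chi(b)\,c$. Thus $bt^{-d}\in Y_0/N$. But $\lambda(bt^{-d})=-d\lambda(t)\neq0$,
which proves the claim.

\emph{Step 4: $s=0$.} Each $P|_v$ is a $\C[Y]$-submodule of $M''$, since $\phi_v(Y_v)=Y$. Put
$U=\sum_v P|_v$. By (\ref{eq_restr}) the restrictions of the elements of $Y$ are bounded modulo
$L_Y$, so they lie in finitely many cosets of $Y$. Since $(y_1g)|_v=y_1|_{g(v)}\,g|_v$, the module
$U$ lies in a finitely generated $\C[Y]$-module. Hence $U$ has finitely many generators $u_i$. The
span $U_R$ of the vectors $u_ig$, $|g|\leq R$, has $N$-rank $\gamma_U(R)=O(R^s)$. Let $P_R$ be the
span of the vectors $y_1g$, $|g|\leq R$.

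Let $\varepsilon>0$. The elements $t_v$ are bounded, so there is $n$ such that all $\phi_v$,
$v\in X^n$, act on $L_Y/L_N$ with norm at most $\varepsilon$. Writing the elements of $Y$ through a
finite transversal for $Y/Y_v$, we get
\begin{equation}\label{eq_contr}
P_R|_v\subset U_{\varepsilon R+C}\qquad(v\in X^n),
\end{equation}
where $C$ does not depend on $R$.

Consider the module of functions $\eta:Y\to U$ such that $\eta(gh)=\eta(g)\phi_v(h)$ for
$h\in Y_v$, with the action $(\eta g')(g)=\eta(g'g)$. The formula $\iota_v(u)(g)=(ug)|_v$ defines a
homomorphism from $P$ to this module. The kernels of the maps $\iota_v$, $v\in X^n$, have zero
intersection. By uniformity we can fix $v$ such that $\iota=\iota_v$ is injective.

The group $Y/Y_vN$ has $q=[Y:Y_vN]$ characters. Choose $l\geq q/|\Sigma|$ of them,
$\chi_1,\ldots,\chi_l$, in different cosets of $\Sigma$. The pointwise products $\chi_i\iota(P)$
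are uniform submodules, and their sum is direct. Indeed, otherwise take the first $j$ such that
$\chi_j\iota(P)$ has nonzero intersection with the sum of the preceding ones. This intersection is
uniform, so its projection to some $\chi_i\iota(P)$, $i<j$, is injective. This gives
$\chi_i/\chi_j\in\Sigma$, contrary to our choice.

Let $N'$ be the intersection of the $Y$-conjugates of $N_v$. The module
$\bigoplus_i\chi_i\iota(P_R)$ has $N'$-rank $l[N:N']\gamma_{y_1}(R)$. By (\ref{eq_contr}),
evaluation on a transversal for $Y/Y_v$ embeds it in a sum of $[Y:Y_v]=q[N:N_v]$ copies of
$U_{\varepsilon R+C'}$, with $C'$ independent of $R$. On the copy indexed by $g$ an element
$z\in N'$ acts as $\phi_v(z^g)$. Since $[N:\phi_v(N')]=[N_v:N']$, each copy has $N'$-rank
$[N_v:N']\,\gamma_U(\varepsilon R+C')$. Comparing the ranks, we obtain
\[
\gamma_{y_1}(R)\leq|\Sigma|\,\gamma_U(\varepsilon R+C').
\]
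Divide by $R^s$ and let $R\to\infty$. It follows that $\varepsilon^s$ is bounded below by a
positive constant independent of $\varepsilon$. Hence $s=0$.

\emph{Step 5: conclusion.} The space $P\otimes_{\C[N]}Q(N)$ now has finite dimension $d\geq1$. Fix
a basis $e$ and write $eg=eB_g$ for $g\in Y$, so that $B_{gh}=B_hB_g^h$. Applying $\ell\circ\det$,
we get a homomorphism from $Y$ to the abelian group $N/[N,Y]$ that sends $z\in N$ to $z^d$. It
vanishes on $[Y,Y]$, which has finite index in $N$. So $N/[N,Y]$ is finite and $[L_N,L_Y]=L_N$. By
nilpotency $N=1$.

Thus $Y$ is abelian and $P$ is finite-dimensional over $\C$. So $M'$ contains a nonzero vector $u$
with $ug=\chi(g)u$ for a character $\chi$ of $Y$. The nonzero restrictions of $u$ are again
eigenvectors of $Y$. By Lemma~\ref{lem_alive} we may assume that $u$ is represented by
$\sum_{h\in V}a_hh$ for a fiber $V$. Both $V$ and $Vg$ meet every class of a generic relation
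$\sim_\xi$ once. Hence multiplication by $\chi(g)$ permutes the list $(a_h)_{h\in V}$, and
$\chi(g)^{k!}=1$. The orbit of $u$ is finite.
\end{proof}

\begin{prop}\label{prop_stable}
The group $K(G)$ is nontrivial.
\end{prop}
\begin{proof}
Among the nontrivial subgroups that are self-similar over some alphabet $X^p$, choose a subgroup
$W$ of least Hirsch length, and replace $X$ by $X^p$. By Lemma~\ref{lem_isolator} we may assume
that $W$ is admissible.

Let $V$ be a fiber of the action of $W$, let $a=\sum_{h\in V}h$, and take $g\in W$, $g\neq1$. Then
$a(1-g)$ is a nonzero element of $\C[W]$. By Lemma~\ref{lem_fibers} for $W$, its sums over the
classes of $\sim_\xi$ vanish for generic $\xi$. So $ma(1-g)=0$, and all vectors of $m\C[W]$ are
$W$-torsion.

For an admissible subgroup $Y$ with $1\neq Y\leq W$, let $M_Y$ be the submodule of the vectors of
$m\C[W]$ with finite $Y$-orbit. It is closed over a suitable alphabet $X^p$. By
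Lemma~\ref{lem_split} it is generated by a vector $m_1$ with $m_1|_v=m_1$ for all $v\in X^p$. The
stabilizer of $m_1$ in $W$ is nontrivial. It is self-similar over $X^p$, because
$(m_1g)|_v=m_1\,g|_v$. By the choice of $W$ it has finite index in $W$. Therefore $M_Y=M_W$ for
every such $Y$.

Now apply Lemma~\ref{lem_split} to $M_1=M_W$. The closed submodule $m_2\C[W]$ has zero intersection
with every $M_Y$, so it is zero by Proposition~\ref{prop_rigid}. Hence $m\in M_W$, and $K(G)$
contains a subgroup of finite index in $W$.
\end{proof}

\begin{theor}\label{th_main}
Let $(G,X^*)$ be a self-replicating contracting action of a finitely generated torsion-free
nilpotent group of Hirsch length $n$.
\begin{enumerate}
\item The group $G$ is a disjoint union of $\mu(\tile)$ periodic tiling sets.
\item There is a chain of self-similar subgroups
$1=W_0<K_1\leq W_1<\ldots<K_l\leq W_l=G$, in which $W_i$ is normal in $G$ and is the isolator of
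$K_i$, such that
\[
\mu(\tile)=\prod_{i=1}^l\,[W_i:K_i].
\]
\item There are $g_1,\ldots,g_n\in G$ such that the products $g_1^{j_1}\cdots g_n^{j_n}$,
$j_i\in\Z$, are pairwise distinct and form a tiling set.
\item We have $\mu(\tile)=1$, that is, the open set condition holds, if and only if every
self-similar subgroup of $G$ is isolated.
\end{enumerate}
\end{theor}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $K=K(G)$ and let $W$ be its isolator. By
Proposition~\ref{prop_stable} the induction hypothesis applies to $\bar G=G/W$. Preimages of
self-similar subgroups of $\bar G$ are self-similar, so item 2 follows from
Proposition~\ref{prop_quot}.

Subgroups of $G$ are closed in the profinite topology. Hence there is a normal subgroup $H$ of
finite index with $W\cap KH=K$. Choose a representative $r$ of each coset of $WH$, and color an
element $g\in WHr$ by the coset $KHgr^{-1}$. This coloring uses $[W:K]$ colors and is invariant
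under right multiplication by $H$. Two elements of a coset of $W$ have the same color only if they
lie in the same right coset of $K$. As a second color of $g$, take the part containing $\bar g$ in
a partition of $\bar G$ into $\bar k$ periodic tiling sets. By Proposition~\ref{prop_quot} every
fiber contains each of the $k$ pairs of colors once. Item 1 follows from Theorem~\ref{th_split}.

Suppose that $J'\subset G$ maps bijectively onto a tiling set of $\bar G$. By
Proposition~\ref{prop_quot} the set $KJ'$ meets every fiber once. To get item 3, take a Malcev
basis of $K$ followed by lifts of the elements found for $\bar G$.

If all self-similar subgroups are isolated, then $\mu(\tile)=1$ by item 2. If one of them is not,
then $\mu(\tile)>1$ by the inequality in Proposition~\ref{prop_quot}.
\end{proof}

\section{Applications and Examples}\label{sec_ex}

\textbf{Tilings by subgroups.} For abelian $G$ the set in item 3 of Theorem~\ref{th_main} is a
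lattice, and we recover the theorem of \cite{LW}. No other nilpotent group has this property.

\begin{theor}\label{th_subgroup}
Let $G$ and $A$ be as in Section~\ref{sec_nilp}. The tile of $(G,A,D)$ tiles by a subgroup of $G$
for every digit set $D$ if and only if $G$ is abelian.
\end{theor}
\begin{proof}
Let $G$ be non-abelian, and let $Z$ be the isolator of the last nontrivial term of its lower
central series. Then $Z$ is central and $A(L_Z)=L_Z$. Fix a lift $D_1\subset G$ of a digit set for
$G/Z$ and a transversal $D_2$ for $Z/A(Z)$. For a prime $q$ not dividing $[Z:A(Z)]$, the set
$D=\{dz^q: d\in D_1,z\in D_2\}$ is a digit set for $G$. By (\ref{eq_digit}) the subgroup $Z^q$ of
$q$-th powers is self-similar. Proposition~\ref{prop_quot} shows that $\mu(\tile)\geq q$ and that
every fiber meets at most $\bar k$ cosets of $Z$, where $\bar k$ does not depend on $q$.

Suppose that a subgroup $H$ is a tiling set. Every fiber is then a transversal for the right cosets
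of $H$, so $[G:H]\geq q$ and $[G:HZ]\leq\bar k$. Thus $HZ$ belongs to a finite list of subgroups of
finite index, independent of $q$. The group $H$ contains $[HZ,HZ]$, which meets $Z$ in a subgroup
of finite index. Hence $[G:H]=[G:HZ][Z:H\cap Z]$ is bounded independently of $q$. This is
impossible for large $q$.
\end{proof}

\begin{example}
Let $G=\Z^3$ with the Heisenberg product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$, and take
\[
A(x,y,z)=(2x,2y,4z),\qquad D=\{0,1\}\times\{0,1\}\times\{0,3,6,9\}.
\]
The element $(0,0,3)$ is stable and generates a self-similar subgroup of index $3$ in the center.
The tile of the quotient is the unit square. So $\mu(\tile)=3$, every fiber lies in a coset of the
center, and $\Z\times\Z\times3\Z$ is a periodic tiling set. Every subgroup of index $3$ contains
the center, so no subgroup is a tiling set.
\end{example}

\vspace{0.3cm}\noindent\textbf{Tiles without periodic tilings.} For general groups the tilings in
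Theorem~\ref{th_split} cannot be made periodic. We first give a small example, based on a subgroup
construction of Francoeur and Garrido \cite{FG}.

\begin{example}
The Grigorchuk--Erschler group $G$ acts on $\{0,1\}^*$. It is generated by the transposition $a$ of
the first letter and by $b_0=(1,b_1)$, $b_1=(a,b_0)$. The action is self-replicating and
contracting, and $a$ and $b=b_0b_1$ generate an infinite dihedral group. Every subgroup of finite
index contains a level stabilizer \cite[Theorem~1.2]{FG}, so its index is a power of $2$.

Replace $g|_x$ by $h_{g(x)}^{-1}\,g|_x\,h_x$, where $h_0=ba$ and $h_1=1$. The virtual endomorphism
$\phi_1$ is unchanged, so the new action is faithful, self-replicating and contracting
\cite[Chapter~2]{Nek}. With $c=ababa$ we now have
\[
a|_0=ba,\quad a|_1=ab,\quad c|_0=c|_1=1,\quad b_0=(1,b_1),\quad b_1=(c,b_0),\quad b=(c,b).
\]
The elements $b_0,b_1,c$ are stable. So, along almost every sequence, the restrictions of any
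element of $G$ eventually lie in $\langle a,b\rangle$. The subgroup $K=\langle b,c\rangle\leq K(G)$
has index $3$ in $\langle a,b\rangle$, whence $\mu(\tile)\leq3$. Both $K$ and its complement $KaK$
in $\langle a,b\rangle$ are closed under restrictions, so a right transversal for $K$ in
$\langle a,b\rangle$ is rigid. Thus $\mu(\tile)=3$, and by (\ref{eq_div}) no tiling set is
periodic.
\end{example}

Periodicity fails even for virtually abelian groups. The idea of encoding an aperiodic system in a
single tile is known from \cite{GT}. Here the tile must also come from a digit set.

\begin{theor}\label{th_cryst}
There is a self-replicating contracting action of a crystallographic group such that
$\mu(\tile)=27$ and no tiling set is periodic.
\end{theor}
\begin{proof}
Identify $\Z^2$ with the vertex set $\Lambda=\Z[e^{i\pi/3}]$ of the triangular grid. The group
$\Gamma_0$ of maps $z\mapsto\pm z+\lambda$, $\lambda\in\Lambda$, acts simply transitively on the
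triangles.

\emph{Step 1: an aperiodic subshift.} By \cite{GJS} there is a primitive $2\times2$ block
substitution $\omega_0$ whose subshift $\YY_0$ is topologically conjugate to the minimal subshift
of Robinson tilings. Robinson's local rules admit no periodic tiling \cite{Rob}. So there is
$\rho\geq4$ such that no configuration with finite $\Lambda$-orbit has all its patterns of radius
$\rho-3$ occurring in $\YY_0$.

In a Robinson tiling made of one infinite supertile, the supercrosses of each given order repeat
along a lattice $2^j\Lambda$. Hence some configuration of $\YY_0$ is constant on a coset of some
$2^j\Lambda$. It is a translate of $\omega_0^j(\tau)$ for a configuration $\tau$ containing every
letter. So one position of the block $\omega_0^j(a)$ carries a letter independent of $a$. It
follows that the proportion of such positions in $\omega_0^n(a)$ tends to $1$.

Let $\YY$ be the product of $\YY_0$ and its image under $z\mapsto-z$. The group $\Gamma_0$ acts on
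$\YY$, with the half-turns exchanging the two components. For $N=4^n$ let $\omega:\YY\to\YY$ act as
$\omega_0^{2n}$ on the first component and as its half-turn conjugate on the second. It intertwines
the translations by $\lambda$ and $N\lambda$, and $\omega(\tau)(z)$ depends only on the letters of
$\tau$ within distance $2$ of $z/N$. Fix a triangle $\Delta$ with sides $e_1,e_2,e_3$. Take $n$ so
large that $N\Delta$ contains a disc of radius $\rho+20$ on which $\omega(\tau)$ does not depend on
$\tau$. Let $z_*$ be the center of this disc.

\emph{Step 2: cells.} Let $\Omega$ be the set of pairs $(\tau,\theta)$, where $\tau\in\YY$ and
$\theta$ is any function from the edges of the grid to $\FF$. For an edge $e$ let $B_e$ be the disc
of radius $\rho$ about its midpoint. Let $F_e$ be the finite group of functions $\YY\to\FF$ that
depend only on the pattern in $B_e$. A \emph{cell} on $\Delta$ is a set
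\[
[h_1,h_2,h_3]=\{(\tau,\theta):\ \theta(e_i)=h_i(\tau),\ i=1,2,3\},\qquad h_i\in F_{e_i}.
\]
Cells on the other triangles are defined in the same way. A cell is nonempty and determines its
triangle and its three functions.

Let $P$ be the group of transformations $\theta(e)\mapsto\theta(e)+u_e(\tau)$, $u_e\in F_e$, of
$\Omega$ that commute with $\Lambda$. The sides of a triangle represent the three $\Lambda$-orbits
of edges, so $P$ acts simply transitively on the cells on each triangle. Hence the group
\[
\Gamma=P\rtimes\Gamma_0=\Lambda\rtimes\Pi,\qquad \Pi=P\rtimes\{\pm1\},
\]
acts simply transitively on all cells. Identify $\gamma\in\Gamma$ with the cell
$\gamma^{-1}[0,0,0]$. Right multiplication by an element of $\Gamma$ then preserves the class of
partitions of $\Omega$ into cells.

A \emph{frame} is a map $\vartheta=(\vartheta_1,\vartheta_2,\vartheta_3):\Omega\to\FF^3$ whose $27$
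level sets are cells and which satisfies $\vartheta_i=\theta(e_i)$ for at least one $i$. These
cells lie on the two triangles containing $e_i$, so there are finitely many frames. Let
$V_\vartheta\subset\Gamma$ be the partition into the level sets of $\vartheta$. For the standard
frame $(\theta(e_1),\theta(e_2),\theta(e_3))$ we denote it by $V_0$.

\emph{Step 3: maps of cells.} Color $\Lambda$ by the three residues modulo $\sqrt{-3}$. For
$z\in\Lambda$ let $q(z)$ be the vertex of the color of $z$ in a closed triangle containing $z/N$.
Since $N\equiv1\pmod3$, there is a choice only when $z/N$ is an interior point of an edge whose
ends both differ in color from $z$. Make the choices so that $q(z+N\lambda)=q(z)+\lambda$.

A unit triangle has at most one vertex that requires a choice. Indeed, two such vertices would be
interior points of different sides of a triangle of the grid $N\Lambda$. Being at distance $1$,
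they would be the two neighbors of a corner, and these have the colors of the far ends of their
sides. Therefore $q$ maps triangles onto triangles and edges onto edges. Also $|q(z)-z/N|\leq1$ and
$\rho/N+3\leq\rho$, so the pattern of $\omega(\tau)$ in $B_e$ is determined by the pattern of
$\tau$ in $B_{q(e)}$.

Let $\vartheta$ be a frame with $\vartheta_i=\theta(e_i)$. Take a vertex $z_0$ within distance $1$
of $z_*$ which has the color of the vertex of $\Delta$ opposite to $e_i$. The six triangles at
$z_0$ form a hexagon, and $q$ maps its outer edges to $e_i$. Define
$\Psi(\tau,\theta)=(\omega(\tau),\theta')$ as follows. If an edge $e$ contains $z_0$ and
$q(e)=e_j$, put $\theta'(e)=\vartheta_j(\tau,\theta)$. Extend this rule to the
$N\Lambda$-translates of these edges so that $\Psi$ intertwines the translations by $\lambda$ and
$N\lambda$. On all other edges put $\theta'(e)=\theta(q(e))$.

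The preimage of a cell under $\Psi$ is a cell. Outside the translates of the hexagon this follows
from the property of the discs $B_e$ just noted. For the edges of the hexagon $\omega(\tau)$ is
independent of $\tau$ in $B_e$, so the preimage of a cell on one of its triangles is a level set of
$\vartheta$. Taking preimages thus defines a map $f_\vartheta:\Gamma\to\Gamma$. In multiplicative
notation it satisfies $f_\vartheta(\gamma\lambda^N)=f_\vartheta(\gamma)\lambda$ for
$\lambda\in\Lambda$. It maps a partition into $27$ cells to another such partition, and it maps the
copy of $V_0$ on a triangle of the hexagon onto $V_\vartheta$.

\emph{Step 4: the action.} The finite group $\Pi$ permutes the coordinates of $\mathbb{R}^\Pi$
freely. Let $E\subset\mathbb{R}^\Pi$ be the hyperplane with coordinate sum $1$, and let $I$ be the
lattice of integer vectors with coordinate sum $0$. The group
\[
G=I\rtimes\Gamma=(I\times\Lambda)\rtimes\Pi
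\]
acts on $E\times\C$ as a crystallographic group. Let $\delta\in E$ be a basis vector and let $N'$
be a large multiple of $|\Pi|$. Put $\alpha(x,y)=(\delta+N'(x-\delta),Ny)$ and
$A(g)=\alpha g\alpha^{-1}$. Then $A$ multiplies $I$ by $N'$ and $\Lambda$ by $N$. For $\pi\in\Pi$,
the map $A(\pi)$ is $\pi$ followed by the translation $(N'-1)(\pi\delta-\delta)$. So $A(G)$ is a
subgroup of finite index in $G$.

For every $z\in I$ we have $\Gamma\cap zA(G)z^{-1}=N\Lambda$. Indeed, if an element of this
intersection has linear part $\pi$, then $z+\delta$ is fixed by $\pi$ modulo $N'$. The order of
$\pi$ then divides the coordinate sum of $z+\delta$, which is $1$.

Let $\beta\in E$ be the vector with equal coordinates. Its stabilizer in $G$ is $\Gamma$. Put
$p(g)=g^{-1}\beta$, and fix a compact convex fundamental domain $F$ for $I\rtimes\Pi$ in $E$. We
also write $\alpha$ for its first component. The double cosets $\Gamma gA(G)$ correspond to the
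$G$-orbits of the points $\alpha^{-1}p(g)$. So they have representatives $z_i\in I$ with
$\alpha^{-1}p(z_i)\in F$. Their number grows with $N'$, and we assign to them frames
$\vartheta(i)$ so that every frame is used. By the previous paragraph the formula
\[
f(\gamma z_iA(h))=f_{\vartheta(i)}(\gamma)\,h\qquad(\gamma\in\Gamma,\ h\in G)
\]
defines a map $f:G\to G$ with $f(gA(h))=f(g)h$. Thus $D=f^{-1}(1)$ is a transversal for $G/A(G)$,
and (\ref{eq_digit}) defines a self-replicating action with $g|_x=f(gd_x)$.

Formula (\ref{eq_restr}) holds in the isometry group. The elements $t_v$ are bounded, and
$A^{-n}(g)$ approaches the compact stabilizer of the fixed point of $\alpha$. So the action is
contracting. Its kernel lies in every $A^n(G)$ and therefore contains no nontrivial translation.
It is a finite normal subgroup of a crystallographic group, hence trivial.

\emph{Step 5: the fibers.} Let $V\subset\Gamma$ be a partition into $27$ cells. Every restriction
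$V|_x$ has the form $f_\vartheta(V\gamma)\gamma'$ with $\gamma,\gamma'\in\Gamma$, so it is again
such a partition. Hence $V_0$ is rigid and $k\geq27$.

If $V$ is a fiber and $g\in G$, then $f(Vg)$ is a right translate of a restriction of $V$, so it is
a fiber. The point $p(f(g))$ is within distance $C$ of $\alpha^{-1}p(g)$, where $C$ depends only on
$F$ and $\beta$. Thus $\diam p(f(V))\leq\diam p(V)/N'+2C$, and by iteration we find a fiber $V$
with $\diam p(V)\leq5C$. If $N'$ is large, there is $z\in I$ such that $\alpha^{-1}p(Vz)$ lies in
the interior of $F$. Then $Vz\subset\bigcup_i\Gamma z_i$, and the fiber $f(Vz)$ lies in $\Gamma$.

The maps $f_\vartheta$ send fibers contained in $\Gamma$ to fibers, because
$f_{\vartheta(i)}(V)=f(Vz_i)$. The map of the standard frame acts on the underlying triangles as
$q$. By iterating it we get a fiber whose triangles lie in a set of diameter $3$. Translate this
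fiber by an element of $\Lambda$ to within distance $5$ of $z_*$, and apply the same map once more.
The result is a fiber contained in $V_0$. So $k=27$ and $V_0$ is a fiber. By Step~3 all the sets
$V_\vartheta\gamma$, $\gamma\in\Gamma$, are fibers.

\emph{Step 6: tiling sets.} Let $J$ be a tiling set. For an edge $e$ and $h\in F_e$, decompose the
set $\{\theta(e)=h(\tau)\}$ into nine cells, and let $\nu_e(h)$ be the number of these cells that
belong to $J$. This number is $0$ or $1$ and does not depend on the decomposition. Indeed, applying
an element of $\Gamma$, we may assume that $e$ is a side of $\Delta$ and $h=0$. Any two
decompositions then extend by the same $18$ cells to fibers of the form $V_\vartheta$.

If $u\in F_e$ is nowhere zero, then multiplying one component of the standard frame by $u$ gives a
frame. The translates of its partition show that
\[
\nu_e(h)+\nu_e(h+u)+\nu_e(h-u)=1\qquad(h\in F_e).
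\]
It follows that there are a unique pattern $o_e$ of $\YY$ in $B_e$ and a unique $c_e\in\FF$ such
that $\nu_e(h)=1$ exactly when $h(o_e)=c_e$. This is a case of a theorem of Greenwell and Lov\'asz
\cite{GL}, and it can be seen directly. The group $F_e$ is a power of $\FF$ with coordinates
indexed by the patterns. A character involving at least two coordinates is trivial on some nowhere
zero $u$, so the corresponding Fourier coefficient of $\nu_e$ vanishes. Hence $\nu_e$ is a sum of
functions of single coordinates. It takes only the values $0$ and $1$ and has mean $1/3$, so it has
the stated form.

Consider any triangle, and write $o_i,c_i$ for the data of its three sides. If a cell
$[h_1,h_2,h_3]$ on it belongs to $J$, then $h_i(o_i)=c_i$ for all $i$. In particular, among the
$27$ cells given by constants, the one in $J$ is $[c_1,c_2,c_3]$. Let $b:\YY\to\FF$ depend only on
the pattern in the intersection of the discs of the first two sides. Among these $27$ cells replace
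the three cells $[c_1+j,c_2+j,c_3]$, $j\in\FF$, by the cells $[c_1+j+b,c_2+j+b,c_3]$, which have
the same union. The result is a fiber $V_\vartheta\gamma$, so one of the new cells is in $J$. This
gives $b(o_1)=b(o_2)$. Thus the patterns on any two sides of a triangle agree on their common
domain.

Let $z\in\Lambda$, and let $e$ be an edge with midpoint within distance $\rho-2$ of $z$. Following
a chain of adjacent triangles along the segment from this midpoint to $z$, we see that the letter
$o_e(z)$ does not depend on $e$. These letters form a configuration $\tau_J$, all of whose patterns
of radius $\rho-3$ occur in $\YY$. If $JH=J$ for a subgroup $H$ of finite index, then $\tau_J$ is
invariant under $H\cap\Lambda$. Its first component then contradicts the choice of $\rho$.
\end{proof}

\end{document}
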